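\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\head}[1]{\par\medskip{\bf #1}\,\,\,}

\begin{document}

\begin{center}
{\bf Two-sided bounds for sums of partial quotients\\
and the derivative of the Minkowski question mark function.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dushistova, Kan and Moshchevitin found one-sided bounds for the sum $S_x(t)$ of the first $t$
partial quotients of $x$ which imply $?'(x)=+\infty$ or $?'(x)=0$. Their remainder terms are
$\log_2t+O(1)$ and $O(1)$. We extend these theorems to two-sided bounds with arbitrary monotone
remainders and obtain criteria which are exact up to a bounded term. For example,
$|S_x(t)-\kappa_1t|\le a\sqrt{t\log t}+O(1)$ implies $?'(x)=+\infty$ if and only if
$a\le 0.7486\ldots$, and $|S_x(t)-\kappa_2t|\le a\sqrt t+O(1)$ implies $?'(x)=0$ if and only if
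$a<0.0538\ldots$.
\end{abstract}

\head{1. The function $?(x)$.}
We write $x=[a_1,a_2,\dots]$ for the continued fraction $[0;a_1,a_2,\dots]$. Minkowski's function is
the increasing homeomorphism of $[0,1]$ given at irrational points by
$$
?(x)=\sum_{t\ge1}(-1)^{t+1}2^{1-S_x(t)},\qquad S_x(t)=a_1+\dots+a_t .
$$
We allow $+\infty$ as a value of a derivative. By \cite{PVB} the only values of $?'(x)$ are $0$ and
$+\infty$. The subject of this paper is the following question: which bounds for $S_x(t)$ guarantee
that $?'(x)$ exists?

\head{2. Notation and parameters.}
A {\it word} $A=a_1,\dots,a_t$ is a finite sequence of natural numbers, called its digits. Its length, sum of
digits, continuant and reversal are denoted by $|A|$, $S(A)$, $\langle A\rangle$ and
$\overleftarrow A$. Deleting the last digit gives the word $A^-$. The set of irrationals in $(0,1)$ with all
partial quotients at most $n$ is $E_n$.

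We treat three problems together and distinguish them by an index $n$. The cases $n=1$ and $n=2$ concern
all irrationals, and the case $n\ge5$ concerns $E_n$. Put
$$
\lambda_j=\frac{j+\sqrt{j^2+4}}2,\qquad \mu_n=\frac{n+2+\sqrt{n^2+4n}}2,
$$
$$
\ell_1=0,\quad \ell_2=\log\frac{\lambda_5}{\lambda_4},\quad
\ell_n=\frac{\log(\mu_n/\lambda_1^2)}{n-1}\ \ (n\ge5),\qquad \nu=\log\sqrt2-\ell_n>0 .
$$
The critical constants of \cite{DM,DKM} are
$$
\kappa_2=\frac{\log\lambda_4-4\ell_2}{\nu}=4.401^+,\qquad
\kappa_n=\frac{\log\lambda_1-\ell_n}{\nu}\ \ (n\ne2),\qquad \kappa_1=1.388^+ .
$$
Throughout, $\pm$ means minus for $n=2$ and plus otherwise. The {\it deviation} is
$$
\varphi(A)=\pm(S(A)-\kappa_n|A|),\qquad \varphi_x(t)=\varphi(a_1,\dots,a_t).
$$
We also use the following parameters, whose dependence on $n$ is not shown.
$$
\begin{array}{c|c|c|c}
 &\alpha&\beta&H\\ \hline
n=1&0&1/(\kappa_1-1)&\\[2pt]
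n=2&1/(\kappa_2-4)&1/(5-\kappa_2)&-\log\bigl(\frac12+\frac6{\sqrt{145}}\bigr)\\[4pt]
n\ge5&2/(n+1-2\kappa_n)&1/(\kappa_n-1)&\log\bigl(\frac12+\frac{3n+2}{2\sqrt{5n^2+20n}}\bigr)
\end{array}
$$
Finally, $\theta=\kappa_1-1$ and
$$
\gamma_1=\sqrt{\frac{\theta}{\log2}}=0.7486^+,\qquad
\gamma_n=\sqrt{\frac{H}{\nu(\alpha+\beta)}}\ \ (n\ge2),\qquad \gamma_2=0.0538^+ .
$$

\head{3. Results by A. Dushistova, I. Kan, N. Moshchevitin and D. Gayfulin.}
The next statement collects Theorems 1, 3 and 5 of \cite{DKM}.

\head{Theorem A.}{\it Let $x\in(0,1)$ be irrational.

1. If $S_x(t)\le\kappa_1t+\log_2t+O(1)$, then $?'(x)=+\infty$.

2. If $S_x(t)\ge\kappa_2t-O(1)$, then $?'(x)=0$.

3. If $x\in E_n$, $n\ge5$, and $S_x(t)\le\kappa_nt+O(1)$, then $?'(x)=+\infty$.

Each statement becomes false if $O(1)$ is replaced by a function increasing to infinity.}

\medskip
The other main theorems of \cite{DKM} deal with a dual question: how large must $\varphi_x$ be if the
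derivative exists and takes the {\it opposite} value? The subsequent work known to us is devoted to that
question. For $n=1$, Gayfulin \cite{G1} proved that $?'(x)=0$ implies
\begin{equation}\label{gay}
\limsup_{t\to\infty}\frac{S_x(t)-\kappa_1t}{\sqrt{t\log t}}\ge2\sqrt2\,\gamma_1 ,
\end{equation}
and an example from \cite{DKM} shows that this is optimal. For $n=2$, Gayfulin and Kan \cite{GK} proved that
$?'(x)=+\infty$ implies $\max_{s\le t}\varphi_x(s)\ge0.06222\sqrt t$ for large $t$. The sets $E_n$ are
studied in \cite{G2}. See also \cite{K2,K3}. Such results exclude one value of the derivative,
but they do not show that the derivative exists.

Here we strengthen Theorem A itself. In the examples which show its sharpness, $\varphi_x$ makes very
deep excursions in the negative direction. Any bound on these excursions can be exchanged for
a larger remainder, and we find the exact rule for the exchange.

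Several ingredients come from earlier work. Long alternating runs of digits, and isolated large digits among
ones, are used in the constructions of \cite{DKM}. That paper also gains a fixed factor
from each variation of digits and from each change of run. Lemma 4 below refines a product estimate of
\cite{G1}, where the concavity of the logarithm is exploited as well. The constant $0.06222$ agrees numerically with
$2\gamma_2/\sqrt3$, and we claim no priority for the values of $H$.

\head{4. Main results.}
For two functions $f,g$ let $X_n(f,g)$ be the set of irrationals $x\in(0,1)$, with $x\in E_n$ if
$n\ge5$, for which there is a constant $C$ such that
$$
g(t)-C\le\varphi_x(t)\le f(t)+C,\qquad t=1,2,\dots .
$$
Only the values at integers matter, and only up to bounded terms. So we take $f$ and $g$ continuous on
$[0,\infty)$, linear between consecutive integers and equal to $0$ at $0$. We call $(f,g)$ a {\it
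corridor} if there is a concave function $m$ of the same kind, the {\it axis}, such that
\begin{equation}\label{cor}
g'\le m'\le f',\qquad 0\le m'\le\frac1{2(\alpha+\beta)},\qquad m(t)=o(t).
\end{equation}
The main example has $m=0$: {\it every non-decreasing $f$ and every non-increasing $g$ form a corridor.} In a second example $f=o(t)$ is
concave and non-decreasing, $f-g$ is non-decreasing, and $m=f$. The upper bound for $m'$ can always be arranged by a bounded change of the
functions.

We cut off the parts of $f$ and $g$ which are too steep by putting
$$
\bar f(t)=\min_{0\le s\le t}\Bigl(f(s)+\frac{t-s}\alpha\Bigr),\qquad
\bar g(t)=\max_{0\le s\le t}\Bigl(g(s)-\frac{t-s}\beta\Bigr),
$$
with $\bar f=f$ if $\alpha=0$. For $t<0$ we put $\bar f(t)=\bar g(t)=m(t)=m(1)t$. For $C\ge10$ the graphs of
$f_C=\bar f+C$ and $g_C=\bar g-C$ are called the {\it walls}. Given $t>0$, define
$t=t_0\ge s_0>t_1\ge s_1>\dots$ by
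\begin{equation}\label{rec}
t_j-s_j=\alpha\bigl(f_C(t_j)-g_C(s_j)\bigr),\qquad
s_j-t_{j+1}=\beta\bigl(f_C(t_{j+1})-g_C(s_j)\bigr).
\end{equation}
The points $(t_j,f_C(t_j))$ and $(s_j,g_C(s_j))$ are the vertices of a {\it zigzag} $Z_C(t)$. It runs
from wall to wall, rising with slope $1/\alpha$ (vertically if $n=1$) and falling with slope $-1/\beta$.
Let $N=N_C(t)$ be the number of positive $t_j$, and let $w_j=f_C(t_j)-g_C(t_j)$. Put
$$
\Theta_C(t)=
\begin{cases}
\displaystyle\log_2\Bigl(1+\frac{w_0}{\sqrt5}\Bigr)+2\sum_{j=1}^{N-1}\log_2\Bigl(1+\frac{w_j}{\sqrt5}\Bigr),&n=1,\\[10pt]
HN_C(t)/\nu,&n\ge2 .
\end{cases}
$$
Our criterion is the condition
\begin{equation}\label{crit}
\lim_{t\to\infty}\bigl(\Theta_C(t)-f(t)\bigr)=+\infty\quad\text{for every }C\ge10 .
\end{equation}

\head{Theorem 1.}{\it Let $n=1$ and let $(f,g)$ be a corridor.

(i) If (\ref{crit}) holds, then $?'(x)=+\infty$ for every $x\in X_1(f,g)$.

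(ii) If (\ref{crit}) fails, then for every non-decreasing $\psi\ge0$ tending to infinity the set
$X_1(f+\psi,g)$ contains a point at which the derivative does not exist.

(iii) If $\Theta_C-f$ is unbounded below for some $C$, then $X_1(f,g)$ itself contains such a point.

(iv) Let $\Theta_C-f$ be bounded for some $C$. If $g(t)+\theta t$ is bounded above, then
$?'(x)=+\infty$ for every $x\in X_1(f,g)$. Otherwise $X_1(f,g)$ contains a point at which the derivative does
not exist.}

\head{Theorem 2.}{\it Let $n=2$ and let $(f,g)$ be a corridor. Then $?'(x)=0$ for every
$x\in X_2(f,g)$ if and only if $f$ is bounded or (\ref{crit}) holds. In all other cases $X_2(f,g)$ contains a
point at which the derivative does not exist.}

\medskip
Theorem A corresponds to the degenerate corridors with $g(t)\le-t/\beta$. For them $N_C$ is bounded, and for $n=1$
one has $\Theta_C(t)=\log_2(t+f(t))+O(1)$. In this degenerate situation, and for bounded $f$, we
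quote Theorem A.

Statements (i) and (ii) show that Theorem 1 is non-improvable for every corridor, in the same sense as Theorem A.
The theorem does not say whether $\psi$ can be removed from (ii) when all the
differences $\Theta_C-f$ are bounded below and unbounded above. Theorem 2 has no such exception.

For symmetric bounds the criterion gives the following.

\head{Corollary 1.}{\it Put $b_0=\log(4\gamma_1^2/5)-1=-1.802\ldots$ and consider the irrationals $x$ such that
$$
|S_x(t)-\kappa_1t|\le\gamma_1\sqrt{t(\log t+\log\log t+b)}\quad\text{for all large }t .
$$
If $b<b_0$, then $?'(x)=+\infty$ for all of them. If $b>b_0$, then at some of them the derivative does
not exist. In particular, $|S_x(t)-\kappa_1t|\le a\sqrt{t\log t}+O(1)$ implies $?'(x)=+\infty$ if and
only if $a\le\gamma_1$.}

\medskip
Together with (\ref{gay}) this gives three ranges of $a$. For $a\le\gamma_1$ the derivative is always
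$+\infty$. For $\gamma_1<a<2\sqrt2\gamma_1$ it may fail to exist, but it cannot vanish. For
$a>2\sqrt2\gamma_1$ all three possibilities occur.

\head{Corollary 2.}{\it The bound $|S_x(t)-\kappa_2t|\le a\sqrt t+O(1)$ implies $?'(x)=0$ if and only if
$a<\gamma_2$.}

\head{5. Bounded partial quotients and further examples.}

\head{Theorem 3.}{\it Let $n\ge5$ and let $(f,g)$ be a corridor. Then $?'(x)=+\infty$ for every
$x\in X_n(f,g)$ if and only if $f$ is bounded or (\ref{crit}) holds. In all other cases $X_n(f,g)$ contains a
point at which the derivative does not exist.}

\head{Corollary 3.}{\it For $x\in E_n$, $n\ge5$, the bound $|S_x(t)-\kappa_nt|\le a\sqrt t+O(1)$ implies
$?'(x)=+\infty$ if and only if $a<\gamma_n$.}

\head{Corollary 4.}{\it Let $a,b>0$ and $0<\delta<1$, and let $f,g$ be given for large $t$ by a row of the table. In the first two
rows suppose that $b<1/\beta$ and put $R=(1+\alpha b)/(1-\beta b)$.
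$$
\begin{array}{c|c|c|c}
 &f(t)&g(t)&a_0\\ \hline
n=1&a\log^2t&-bt&1/(\log2\,\log R)\\
n\ge2&a\log t&-bt&H/(\nu\log R)\\
n=1&at^{1-\delta}\log t&f(t)-bt^\delta&2\delta\gamma_1^2/((1-\delta)b)\\
n\ge2&at^{1-\delta}&f(t)-bt^\delta&\gamma_n^2/((1-\delta)b)
\end{array}
$$
If $a<a_0$, then the derivative exists at every point of $X_n(f,g)$; it equals $0$ for $n=2$ and $+\infty$
otherwise. If $a>a_0$, then at some point of $X_n(f,g)$ the derivative does not exist.}

\medskip
For instance, the mere assumption $\liminf S_x(t)/t>1$ allows one to replace $\log_2t$ in Theorem A by a positive
multiple of $\log^2t$.

\head{6. A lemma on the derivative.}
Let $q_t=\langle a_1,\dots,a_t\rangle$ and $W_t=q_tq_{t-1}2^{-S_x(t)}$. The number $2W_t$ is the difference quotient of
$?$ between two consecutive convergents to $x$. These lie on opposite sides of $x$, so if $?'(x)$ exists, then $W_t\to0$ or $W_t\to\infty$.
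Conversely, $W_t\to\infty$ implies $?'(x)=+\infty$, and $a_tW_t\to0$ implies $?'(x)=0$
(\cite[Section 5]{KS}; compare Lemmas 1 and 2 of \cite{DKM}).

Define the {\it cost} $P(A)$ of a word and the quantity $\Delta(A)$ by
$$
P(A)=\pm\bigl(\log\langle A\rangle-\ell_nS(A)-\nu\kappa_n|A|\bigr),
$$
$$
\Delta(A)=\frac{P(A)+P(A^-)}{\log 2}-\varphi(A)\ \ (n=1),\qquad
\Delta(A)=\frac{P(A)}\nu-\varphi(A)\ \ (n\ge2).
$$
For $A=a_1,\dots,a_t$ we write $P_x(t)$ and $\Delta_x(t)$. For $n=1$ we have
$W_t=2^{\Delta_x(t)}/\lambda_1$, and for $n\ge2$ we have
$\log(q_t^22^{-S_x(t)})=\pm2\nu\Delta_x(t)$. Since $a_t\le q_t/q_{t-1}\le a_t+1$, the facts above give the next lemma.

\head{Lemma 1.}{\it Let $x$ be irrational, with $x\in E_n$ if $n\ge5$.

1. If $\Delta_x(t)\to+\infty$, then $?'(x)=0$ for $n=2$ and $?'(x)=+\infty$ for $n\ne2$.

2. Suppose that $n=1$ or that $x$ has bounded partial quotients. If $\Delta_x(t)$ tends neither to $+\infty$ nor
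to $-\infty$, then $?'(x)$ does not exist.}

\head{7. Geometry of a corridor.}
From now on a corridor is fixed. In the plane of points $(\tau,h)$, where $\tau$ is time and $h$ is height, introduce coordinates
$u,v$ by
$$
\tau=\alpha u+\beta v,\quad h=u-v;\qquad
u=\frac{\tau+\beta h}{\alpha+\beta},\quad v=\frac{\tau-\alpha h}{\alpha+\beta}.
$$
A rising segment of a zigzag increases only $u$, and a falling one increases only $v$.

The functions $\bar f,\bar g$ are piecewise linear, with $\bar f'\in\{f',1/\alpha\}$ and
$\bar g'\in\{g',-1/\beta\}$. Moreover
$$
-1/\beta\le\bar g'\le m'\le\bar f',\qquad \alpha\bar f'\le1,\qquad
g\le\bar g\le m\le\bar f\le f .
$$
Hence the upper wall is a graph $v=F(u)$ and the lower wall is a graph $u=G(v)$, both over the whole real line. Put
$J=(1+\beta m')/(1-\alpha m')$. By (\ref{cor}) this is a non-increasing function of time with
$1\le J\le2$, and
\begin{equation}\label{slopes}
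0\le F'=\frac{1-\alpha\bar f'}{1+\beta\bar f'}\le\frac1J,\qquad
0\le G'=\frac{1+\beta\bar g'}{1-\alpha\bar g'}\le J .
\end{equation}
The region between the walls is
$$
\Omega_C=\{(u,v):\ v\ge F(u),\ u\ge G(v)\}.
$$
It contains the origin, so $F(0),G(0)\le0$. Since $F$ and $G$ are monotone, $\Omega_C$ meets each line
$u={\rm const}$ or $v={\rm const}$ in an interval, and it is closed under the coordinatewise maximum $\vee$ in the
coordinates $u,v$. The peaks $(u_j,v_j)$ of $Z_C(t)$ satisfy $v_j=F(u_j)$ and $u_{j+1}=G(v_j)$. In particular
(\ref{rec}) has a unique solution, $Z_C(t)\subset\Omega_C$, and $N_C$ is non-decreasing.

Put $(y,z,\Phi,\Psi)=(u,v,F,G)$ if $n=1$, and $(y,z,\Phi,\Psi)=(v,u,G,F)$ if $n\ge2$. Then
$\Omega_C=\{z\ge\Phi(y),\ y\ge\Psi(z)\}$, and $\Phi,\Psi$ are non-decreasing and $2$-Lipschitz. Let
$T_C=\Psi\circ\Phi$.

For $L>0$ we call $T:\mathbb R\to\mathbb R$ an {\it $L$-descent} if $T(y)$ and $y-T(y)$ are
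non-decreasing and $y-T(y)\ge L$.

\head{Lemma 2.}{\it We have $u-G(F(u))\ge2C$ and $v-F(G(v))\ge C$ for all $u,v$. The map $T_C$ is a
$C$-descent. For every $C$ there is $C'>C$ with $T_{C'}\le T_C-1$.}

\head{Proof.}The number $u-G(F(u))$ is the height of a rising segment from the lower wall to the upper one. It is at
least $2C$, because $\bar f$ is non-decreasing and $\bar f\ge\bar g$. Apply this to $u=G(v)$ and use that
$G$ is non-decreasing and $2$-Lipschitz. This gives the second inequality.

Next, $T_C'$ is a product of the two slopes (\ref{slopes}). If $n=1$, they are taken at the ends of a
vertical segment, that is, at the same time. If $n\ge2$, they are taken at the ends of a falling segment, and $G'$ is
taken at the later end. As $J$ is non-increasing, $0\le T_C'\le1$ in both cases.

Finally, $\Phi$ does not increase with $C$. The wall $y=\Psi(z)$ is the graph of a Lipschitz function of
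time, so $\Psi$ decreases everywhere by at least $1$ when $C$ grows by a large enough constant. Lemma 2 is proved.

\head{Lemma 3.}{\it Let $\Gamma$ be a polygonal line from the origin to a point with time $t$, along which
time does not decrease and $g(\tau)-C\le h\le f(\tau)+C$. Let $\bar u,\bar v$ be the maxima of $u,v$ on
$\Gamma$. Then $(\bar u,\bar v)\in\Omega_C$, and $\bar v\ge v_0$, where $(u_0,v_0)$ is the last peak of
$Z_C(t)$.}

\head{Proof.}By definition,
$$
\tau-\alpha\bar f(\tau)=\max_{0\le s\le\tau}(s-\alpha f(s)),\qquad
\tau+\beta\bar g(\tau)=\max_{0\le s\le\tau}(s+\beta g(s)).
$$
So if a curve stays below the graph of $f+C$ during the time interval $[0,\tau]$, the maximum of $v$ on it is
at least the $v$-coordinate of the upper wall at time $\tau$. This gives $\bar v\ge v_0$.

Now follow $\Gamma$ to a point where $u=\bar u$, and then fall to $(\bar u,\bar v)$. This curve stays below
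$f+C$, since $f$ is non-decreasing. Therefore its end is not above the upper wall (for $\alpha=0$ simply because
$\bar f=f$). Similarly, follow $\Gamma$ to a point where $v=\bar v$, and then rise to $(\bar u,\bar v)$.
This curve stays above $g-C$, since $\alpha g'<1$. By the second identity its end is not below the lower wall.
Lemma 3 is proved.

\head{8. Inequalities with continuants.}
In this section the constants $\eta>0$, $K$ and those in $O(\cdot)$ depend only on $n$. We may decrease
$\eta$ and increase $K$ from one statement to the next. Put
$$
c(d)=\log(1+d/\sqrt5)\ \ (n=1),\qquad c(d)=H\min(1,d)\ \ (n\ge2).
$$
For a word $A=a_1,\dots,a_t$ and $r_0\in[0,1]$ let $Q_{-1}=r_0$, $Q_0=1$,
$Q_i=a_iQ_{i-1}+Q_{i-2}$ and $r_i=Q_{i-1}/Q_i$. Then $r_i=1/(a_i+r_{i-1})$ and
$\langle A\rangle\le Q_t\le2\langle A\rangle$.

\head{Lemma 4.}{\it Let $n=1$. Then $P(A)=\sum_{i:\,a_i\ge2}\pi_i+O(1)$, where
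$$
\pi_i\ge c(a_i-1)-\min\bigl(0.16,(2/3)^k\bigr)
$$
if $a_i$ is immediately preceded by $k$ ones. If all digits greater than $1$ occupy even places, then also
$\pi_i\le c(a_i-1)$.}

\head{Proof.}Take $r_0=\rho=1/\lambda_1$. We have
$$
\frac{Q_i+\rho Q_{i-1}}{\lambda_1(Q_{i-1}+\rho Q_{i-2})}=1+\frac{a_i-1}{\lambda_1+r_{i-1}} .
$$
Let $\pi_i$ be the logarithm of this ratio. Summing over $i$ gives the formula for $P(A)$. Since
$\lambda_1+\rho=\sqrt5$, we have $\pi_i\ge c(a_i-1)$ if $r_{i-1}\le\rho$. If $r_{i-1}\ge\rho$, then
$$
0\le c(a_i-1)-\pi_i\le\log\frac{\lambda_1+r_{i-1}}{\sqrt5}\le\min(0.16,\ r_{i-1}-\rho).
$$
A digit $1$ changes the sign of $r-\rho$ and multiplies its absolute value by at most $\rho<2/3$. This gives the
lower bound. After a digit greater than $1$ we have $r\le1/2<\rho$, so after a further odd number of ones
$r>\rho$. Before the first such digit $r=\rho$. This gives the upper bound. Lemma 4 is proved.

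\medskip
For $n\ge2$ we use two words, called {\it letters}:
$$
U=(4),\ D=(5)\quad(n=2);\qquad U=(1,n),\ D=(1)\quad(n\ge5).
$$
Appending $U$ to a word $A$ increases only the coordinate $u$ of the point $(|A|,\varphi(A))$, by $\varphi(U)$. Appending $D$ increases only $v$, by
$-\varphi(D)$. A {\it run} in a concatenation of letters is a maximal string of equal letters.

\head{Lemma 5.}{\it Let $n\ge2$. There are $H_U,H_D>0$ with $H_U+H_D=H$ and the following property. For
every concatenation $A$ of letters one has $P(A)=\sum\pi+O(1)$, with one term $\pi$ for each run. For a run of $k$
letters $Y$,
$$
\pi\ge\max\bigl(\eta,\ H_Y-K(2/3)^k\bigr).
$$
If every run has an even number of letters, then also $\pi\le H_Y$.}

\head{Proof.}For a letter $Y$ put $\zeta_Y=[Y,Y,\dots]$ and
$\rho_Y=[\overleftarrow Y,\overleftarrow Y,\dots]$. Take $r_0=\rho_D$. The identity
$$
Q_i+\zeta Q_{i-1}=(a_i+\zeta)\Bigl(Q_{i-1}+\frac{Q_{i-2}}{a_i+\zeta}\Bigr)
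$$
shows that appending $Y$ multiplies the form $Q_i+\zeta_YQ_{i-1}$ by a constant. It is $\lambda_a$ for
$Y=(a)$ and $\mu_n$ for $Y=(1,n)$. In each case its logarithm is $\ell_nS(Y)+\nu\kappa_n|Y|$. At the end of
a run we pass from one form to the other. Hence $\pm P(A)$ is, up to $O(1)$, the sum of $\chi(r)$ over the
ends of the $D$-runs and of $-\chi(r)$ over the ends of the $U$-runs, where
$$
\chi(r)=\log\frac{1+\zeta_Ur}{1+\zeta_Dr}.
$$
This function is increasing, because $\zeta_U>\zeta_D$. The runs alternate, so we may replace $\chi(r)$ by
$\chi(r)-\chi(2/9)$.

For $n=2$ we have $r\le1/5$ after $D$ and $r\ge4/17$ after $U$. For $n\ge5$ we have $r\ge1/2$ after $D$ and
$r\le1/5$ after $U$. As $1/5<2/9<4/17$, in both cases each run contributes
$$
\pi=|\chi(r)-\chi(2/9)|\ge\eta
$$
to $P(A)$. Put $H_Y=|\chi(\rho_Y)-\chi(2/9)|$. Appending $Y$ multiplies $|r-\rho_Y|$ by at most $2/3$, and
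the lower bound follows. Appending $YY$ moves $r$ towards $\rho_Y$ without crossing it. So if all runs are
even, $r$ lies between $\rho_U$ and $\rho_D$ at the end of each run, and $\pi\le H_Y$.

Finally, $H_U+H_D=|\chi(\rho_U)-\chi(\rho_D)|$. Here $\zeta_Y=\rho_Y=1/\lambda_a$ for $Y=(a)$, and
$\zeta_Y=n\rho_Y=(\sqrt{n^2+4n}-n)/2$ for $Y=(1,n)$. Substitution gives the values of $H$ in Section 2. Lemma 5 is proved.

\head{Lemma 6.}{\it Let $n\ge2$, and let $A$ be a word, with digits at most $n$ if $n\ge5$. One can cut $A$ into
cells of one or two digits and assign to each cell a letter and an integer weight $k\ge0$ so that the following
holds. A cell of weight $0$ equals its letter, a cell of weight $k$ has digits $O(1+k)$, and the concatenation
$\tilde A$ of the letters satisfies
$$
P(A)\ge P(\tilde A)+\eta\sum k-O(1).
$$}

\head{Proof.}We use the identity
$\langle B,a,B'\rangle=\langle B\rangle\langle B'\rangle(a+\omega)$, where
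$\omega=[\overleftarrow B]+[B']\in[0,2]$.

Let $n=2$. Raising a digit $a$ by one changes $P$ by $\ell_2-\log(1+1/(a+\omega))$, and
$\log\frac65<\ell_2<\log\frac54$. First raise all digits $1,2$ to $3$, one unit at a time; here
$a+\omega\le4$. After that $\omega\le2/3$, and we raise all digits $3$ to $4$; again $a+\omega\le4$. Then
lower all digits greater than $5$ to $5$. Every unit operation decreases $P$ by at least $\eta$. The cells are the single digits.

Let $n\ge5$. As a function of one digit $a\in[1,n]$, the cost has second derivative at most $-(n+2)^{-2}$. So a
digit $1<a<n$ can be replaced by $1$ or by $n$ in such a way that $P$ decreases by at least $\eta$. Do this for all such digits in turn. Then
insert a digit $1$ between any two adjacent digits $n$. An insertion multiplies the continuant by at most
$1+2/n\le1.4$, so it decreases $P$ by at least $\log(\lambda_1/1.4)>0$. If the word begins with $n$, insert
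a $1$ in front, which changes $P$ by $O(1)$. The result is a concatenation of letters. Each letter comes from
one or two digits of $A$, and these form a cell.

In both cases the weight is the number of operations applied to the cell. Lemma 6 is proved.

\medskip
The next lemma puts the three cases in a common form. It uses the coordinates $y,z$ of Section 7. Let $\xi=1/4$ for $n=1$ and $\xi=H_U$ for $n\ge2$.

\head{Lemma 7.}{\it Let $x\in X_n(f,g)$. For all large $C$ and every natural $t$ there is a line $\Gamma$ as in
Lemma 3 which ends at $(t,\varphi_x(t))$ and is divided into $y$-pieces and $z$-pieces as follows.
Each piece carries two numbers $d,\sigma\ge0$. On a $y$-piece the total variation of $y$ is at most $d+\sigma$
and that of $z$ is at most $\sigma$. On a $z$-piece the roles of $y$ and $z$ are exchanged. Moreover
\begin{multline}\label{pieces}
P_x(t)\ge\sum_{y\text{\rm -pieces}}\max\bigl(\eta,\ c(d)-\xi-K2^{-\eta d}\bigr)\\
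+\sum_{z\text{\rm -pieces}}\max\bigl(\eta,\ \xi-K2^{-\eta d}\bigr)+\eta\sum\sigma-K .
\end{multline}}

\head{Proof.}For $n=1$ represent each digit $a_i$ by a fall of height $\theta$, followed by a vertical rise of
height $a_i-1$. The $y$-pieces are the non-zero rises and the $z$-pieces are the maximal falls. Let $d$ be the height of a piece
and $\sigma=0$. Split the lower bound of Lemma 4 into $c(a_i-1)-1/4>0.1$ for the rise and
$1/4-\min(0.16,(2/3)^k)$ for the preceding fall, whose height is $\theta(k+1)$. A final fall is
absorbed by $K$.

For $n\ge2$ apply Lemma 6 to $a_1,\dots,a_t$, and join the points $(s,\varphi_x(s))$ at the ends of the cells by
segments. The $y$-pieces correspond to the $D$-runs of $\tilde A$ and the $z$-pieces to its $U$-runs. For a run
of $k$ letters $Y$ put $d=k|\varphi(Y)|$, and let $\sigma$ be a large constant times the total weight of its cells.
Then (\ref{pieces}) follows from Lemmas 5 and 6.

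It remains to check that $\Gamma$ lies between the graphs of $g-C$ and $f+C$. For $n=2$ this holds because $f,g$ are
linear between integers. For $n\ne2$ it holds because $f$ is non-decreasing, $g'$ is bounded above, and the
non-vertical segments which represent digits or cells have bounded size. Lemma 7 is proved.

\head{9. Inequalities with concave sums.}
Let $T$ be an $L$-descent. A {\it $T$-chain} is a sequence $y_0\le y_1\le\dots\le y_N$ with $y_0\le0$ and
$y_{i-1}\ge T(y_i)$ for all $i$. Its {\it steps} are the differences $y_i-y_{i-1}$. Steps of length at most $L$
are always allowed. The {\it $\phi$-cost} of the chain is $\sum\phi(y_i-y_{i-1})$. Put
$$
V(T,\phi;y)=\sum_{j\ge0:\ T^jy>0}\phi(T^jy-T^{j+1}y).
$$
This is non-decreasing in $y$ if $\phi$ is non-negative and non-decreasing.

\head{Lemma 8.}{\it Let $\phi$ be concave, non-decreasing and Lipschitz on $[0,\infty)$, with $\phi(0)=0$. Every
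$T$-chain ending at $y$ has $\phi$-cost at least $V(T,\phi;y)-O(1)$, with a constant depending only on $T$
and $\phi$.}

\head{Proof.}Choose any $k$ steps, and let $\delta_1,\dots,\delta_k$ be their lengths, listed from the top
of the chain downwards. Put $y^{(j)}=y-\delta_1-\dots-\delta_j$. The upper end of the step $\delta_{j+1}$ is at
most $y^{(j)}$, so $\delta_{j+1}\le y^{(j)}-Ty^{(j)}$. Thus $y^{(j+1)}\ge Ty^{(j)}$, and by induction
$y^{(k)}\ge T^ky$.

Put $e_j=\max(T^jy,y_0)$. We have shown that any $k$ steps have total length at most
$e_0-e_k$. So the numbers $e_j-e_{j+1}$ majorize the steps, after both lists are padded with zeros. Karamata's
inequality \cite{Kar} states that for concave $\phi$ the majorizing list gives the smaller sum. Hence the cost is at least
$\sum\phi(e_j-e_{j+1})$. This sum contains all terms of $V(T,\phi;y)$, except that the argument of the last term
may be smaller by at most $|T(0)|$. Lemma 8 is proved.

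\medskip
The error terms in (\ref{pieces}) need not have a bounded sum. The next lemma absorbs them by widening the corridor
by a constant.

\head{Lemma 9.}{\it Let $L$ be large enough in terms of $n$, and put $c^*(d)=c(d)-2d^{-2}$. If $T$ and $\tilde T$ are
$L$-descents with $\tilde T\le T-1$, then
$$
V(T,c^*;y)\ge V(\tilde T,c;y)-O(1)
$$
uniformly in $y$.}

\head{Proof.}Let $y>0$. Write the orbit of $y$ under $T$ as $y_0\le0<y_1<\dots<y_N=y$. Its steps $\delta_i$ are
non-decreasing and at least $L$. Divide them into consecutive blocks: a block beginning with $\delta_{p+1}$
ends with the first step $\delta_{p+k+1}$ for which $\delta_{p+k+1}\le k$. The last block may be incomplete.
In every block the $i$-th step is at least $\max(i-2,L)$. So the sum of $2\delta_i^{-2}$ over a block is $O(1/L)$.

In a complete block $\delta_{p+i}>i-1$ for $i\le k$, and the last step $\delta$ satisfies
$k-1<\delta\le k$. Delete this step and lengthen each of the other $k$ steps by $\delta/k\le1$. Their upper
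ends move upwards, so we obtain a $\tilde T$-chain. For $n\ge2$ the $c$-cost of the block decreases by $H$. For
$n=1$ it decreases by at least
$$
\log\frac k{\sqrt5}-\sum_{i=1}^k\frac1{\max(i,L)}\ge\log\frac L{\sqrt5}-1 .
$$
For large $L$ this exceeds the sum of $2\delta_i^{-2}$ over the block. After all complete blocks are treated, we
have a $\tilde T$-chain ending at $y$ with $c$-cost at most $V(T,c^*;y)+O(1)$. Now apply Lemma 8. Lemma 9 is proved.

\head{10. Estimates for $\Delta$.}
In this section implied constants may depend on $x$, $C$ and the corridor, but not on $t$.

\head{Lemma 10.}{\it Let $x\in X_n(f,g)$. If $n=1$, suppose that infinitely many $a_i$ exceed $1$. Then there is
$C\ge10$ such that for large $t$
$$
\Delta_x(t)\ge\Theta_C(t^*)-f(t^*)-O(1),
$$
where $t^*=t^*(t)\to\infty$. For $n\ge2$ one can take $t^*=t$.}

\head{Proof.}{\bf Step 1: concave minorants.} For large $L$ define
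$$
\phi_1(d)=c(d)-\xi-d^{-2},\qquad\phi_2(d)=\xi-d^{-2}\qquad(d\ge L),
$$
and let $\phi_1,\phi_2$ be linear on $[0,L]$ with $\phi_i(0)=0$. There is $d_0$, independent of $L$, such that on
$[d_0,\infty)$ the ratios $(c(d)-\xi-d^{-2})/d$ and $(\xi-d^{-2})/d$ decrease to zero and
$K2^{-\eta d}\le(2d)^{-2}$. Hence for $L\ge d_0$ the functions $\phi_i$ are concave, non-decreasing and
$\varepsilon$-Lipschitz, where $\varepsilon\to0$ as $L\to\infty$. Also
\begin{equation}\label{minor}
\phi_1(d)\le\max\bigl(\eta,\ c(d)-\xi-K2^{-\eta d}\bigr),\quad
\phi_2(2d)\le\max\bigl(\eta,\ \xi-K2^{-\eta d}\bigr).
\end{equation}
For $d\ge d_0$ this follows from the choice of $d_0$, and for $d\le d_0$ it holds once
$2\varepsilon d_0\le\eta$. Fix $L$ so that this is true, $9\varepsilon\le\eta$, and Lemma 9 applies.

{\bf Step 2: two chains.} Take $C\ge\max(L,10)$ and $\Gamma$ from Lemma 7, and put $T=T_C$. Replace both coordinates
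along $\Gamma$ by their running maxima. By Lemma 3 the new curve lies in $\Omega_C$. Its increments on a piece do not exceed
the total variations on $\Gamma$. Let $\bar y$ be the final value of $y$, and let a piece go
from $(y,z)$ to $(y',z')$.

On a $y$-piece we have $y'-y\le d+\sigma$ and
$$
y\ge\Psi(z)\ge\Psi(z')-2\sigma\ge T(y')-2\sigma .
$$
So $[y,y']$ consists of one allowed step of length at most $d+\sigma$ and a remainder of length at most
$2\sigma$, which we cut into steps of length at most $L$. On a $z$-piece we have $y'-y\le\sigma$, and we cut $[y,y']$ into such short
steps too. We get a $T$-chain from $0$ to $\bar y$, and Lemma 8 gives
$$
\sum_{y\text{-pieces}}\phi_1(d)+3\varepsilon\sum\sigma\ge V(T,\phi_1;\bar y)-O(1).
$$

The second chain is built from the values $\Psi(z)$. On a $z$-piece we have
$z\ge\Phi(y)\ge\Phi(y')-2\sigma\ge\Phi(\Psi(z'))-2\sigma$. Therefore
$$
\Psi(z)\ge T(\Psi(z'))-4\sigma,\qquad\Psi(z')-\Psi(z)\le2d+2\sigma .
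$$
On a $y$-piece, $\Psi(z')-\Psi(z)\le2\sigma$. This chain starts at $\Psi(0)\le0$ and ends at a point not smaller than
$T\bar y$. As $\phi_2$ is bounded,
$$
\sum_{z\text{-pieces}}\phi_2(2d)+6\varepsilon\sum\sigma\ge V(T,\phi_2;T\bar y)-O(1)\ge V(T,\phi_2;\bar y)-O(1).
$$
Add the two inequalities and use (\ref{pieces}) and (\ref{minor}). Since $\phi_1+\phi_2=c^*$ on $[L,\infty)$,
we get $P_x(t)\ge V(T,c^*;\bar y)-O(1)$. By Lemmas 2 and 9, after increasing $C$ we have
\begin{equation}\label{main}
P_x(t)\ge V(T_C,c;\bar y)-O(1).
\end{equation}

{\bf Step 3: the case $n\ge2$.} Let $(u_j,v_j)$ be the peaks of $Z_C(t)$. Then $v_j=T_C^jv_0$, and
$\bar y\ge v_0$ by Lemma 3. If $t_{j+1}>0$, then $G(v_j)=u_{j+1}>0\ge G(0)$, so $v_j>0$. Thus (\ref{main})
gives $P_x(t)\ge HN_C(t)-O(1)$. It remains to use $\varphi_x(t)\le f(t)+C$.

{\bf Step 4: the case $n=1$.} Here $\bar y=S_x(t)-t\to\infty$. Define $t^*$ by
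$\theta t^*+f(t^*)+C=\bar y$. Then $t^*\to\infty$ and $t^*\le t$, so
$\varphi_x(t)=\bar y-\theta t\le f(t^*)+C$. The rise which represents $a_t$ lies in $\Omega_C$, hence
$S_x(t-1)-(t-1)\ge T_C\bar y$. The peaks of $Z_C(t^*)$ have $u_j=T_C^j\bar y$ and $u_j-u_{j+1}=w_j$, and
$u_j>0$ when $t_j>0$. Applying (\ref{main}) at $t$ and at $t-1$ we get
$$
P_x(t)+P_x(t-1)\ge V(T_C,c;\bar y)+V(T_C,c;T_C\bar y)-O(1)\ge\Theta_C(t^*)\log2-O(1).
$$
Lemma 10 is proved.

\medskip
For the opposite estimate we turn curves into words. A {\it monotone curve} is a polygonal line from the origin
along which $u$ and $v$ do not decrease. For $n=1$ put $D=(1)$ and $\delta_u=1$. For $n\ge2$ put $\delta_u=2\varphi(U)$. In all cases put
$\delta_v=-2\varphi(D)$.

Start with the word $DD$ and move along the curve. Whenever $v$ reaches a new positive multiple of $\delta_v$, append
$DD$. Whenever $u$ reaches a new positive multiple of $\delta_u$, append $UU$ if $n\ge2$, and add $1$ to the last digit if
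$n=1$. The upper bounds of Lemmas 4 and 5 apply to all words obtained in this way.

For the current word $A$, the point $(|A|,\varphi(A))$ is at bounded distance from the current point of the curve. If $n=1$, it
is also later and lower. The function $\bar g$ is Lipschitz, while $\bar f$ is non-decreasing, and Lipschitz for $n\ge2$.
Therefore {\it an unbounded monotone curve in $\Omega_C$ produces a number $x\in X_n(f,g)$.} For $n\ge2$ this
number has bounded partial quotients.

Let $M$ be the graph of the axis $m$. It lies in $\Omega_C$, and both $u$ and $v$ increase to infinity along it. For a
curve $\Gamma$ and a point $p$ write $\Gamma\vee p=\{q\vee p:q\in\Gamma\}$. A monotone curve ending at $p$ can be
continued along $M\vee p$ or along $Z_C(t)\vee p$. If $p\in\Omega_C$, both continuations lie in $\Omega_C$.

\head{Lemma 11.}{\it Let a monotone curve ending at $p$ be given.

1. If it is continued along $M\vee p$ indefinitely, the resulting number has $\Delta_x(t)\to+\infty$.

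2. If it is continued along $Z_C(t)\vee p$ with $t$ large, the resulting word satisfies
$$
\Delta(A)\le\Theta_C(t)-\bar f(t)+O(1).
$$
The constant may depend on the given curve, but not on $t$.}

\head{Proof.}1. The curve eventually coincides with $M$, so $\varphi_x(t)=o(t)$. For $n\ge2$ the runs have
bounded length, by (\ref{cor}). For $n=1$ the digits are bounded and $S_x(t)-t\sim\theta t$, so digits greater than $1$ have
positive lower density. By Lemmas 4 and 5, $P_x(t)$ grows at least linearly.

2. Let $n\ge2$. The peaks with $t_j\le0$ have $u_j\le C$. So the word has at most $2N_C(t)+O(1)$ runs, and
$P(A)\le HN_C(t)+O(1)$ by Lemma 5. The curve ends at $(u_0,v_0)\vee p$, where $v_0\ge F(0)$. Hence
$\varphi(A)\ge\bar f(t)-O(1)$.

Let $n=1$. For large $t$ the curve ends at the last peak, so $\varphi(A)=f(t)+O(1)$. The rises with
$v_j\le v(p)+\delta_v$ contribute $O(1)$ to the cost. Every other rise has $t_j>0$. As
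$v_j-v_{j+1}\ge C>\delta_v$, it produces a digit of its own, not greater than $1+b_j$, where
$$
b_j=\lfloor u_j\rfloor-\lfloor u_{j+1}\rfloor=w_j+\{u_{j+1}\}-\{u_j\}.
$$
By concavity, $c(b_j)\le c(w_j)+c'(w_j)(\{u_{j+1}\}-\{u_j\})$. The numbers $c'(w_j)$ are bounded, and they are monotone in $j$
because $T_C$ is a descent. So by Abel summation the last terms have a bounded sum over any interval of indices. The last digit of $A$ comes from
$j=0$. Now Lemma 4 gives $P(A)+P(A^-)\le\Theta_C(t)\log2+O(1)$. Lemma 11 is proved.

\head{11. Proofs of theorems.}

\head{11.1. Sufficiency in Theorems 1 -- 3.}
Let (\ref{crit}) hold and $x\in X_n(f,g)$. Then $\Delta_x(t)\to+\infty$ by Lemma 10. If $n=1$ and $a_i=1$ for all large
$i$, the same is true because $P_x(t)=O(1)$ and $\varphi_x(t)\to-\infty$. Lemma 1 gives the required value of
$?'(x)$.

If $n\ge2$ and $f$ is bounded, Theorem A applies. In Theorem 1 (iv) suppose that $g(t)+\theta t$ is
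bounded above. Then $\bar g(t)+\theta t$ is bounded for $t\ge0$, and so is the coordinate $u_1$ for the zigzags $Z_C(t)$. Hence
$\Theta_C(t)=\log_2(\theta t+f(t))+O(1)$. Since $\Theta_C-f$ is bounded, $f(t)\le\log_2t+O(1)$, and Theorem A applies again.

\head{11.2. The first construction.}
We first note that
\begin{equation}\label{bar}
\liminf_{t\to\infty}(\Theta_C(t)-\bar f(t))=\liminf_{t\to\infty}(\Theta_C(t)-f(t)).
\end{equation}
Indeed, $\bar f\le f$. If $\bar f(t)<f(t)$, then $n\ge2$ and $\bar f$ has slope $1/\alpha$ from $t$ until the first $t'$ with
$\bar f(t')=f(t)$. The zigzags $Z_C(t)$ and $Z_C(t')$ differ only in the length of the last rise, so $N_C(t')=N_C(t)$.

Let $\Theta_C-f$ be unbounded below for some $C$. We build a monotone curve in $\Omega_C$ by alternating two
stages. Each starts at the current end $p$ of the curve. In the $k$-th stage of the first kind we follow $M\vee p$ until we are on
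$M$ and some proper initial segment of the word has $\Delta>k$. In the $k$-th stage of the second kind we follow
$Z_C(t)\vee p$, with $t$ chosen so that the word has $\Delta<-k$. Both are possible by Lemma 11 and (\ref{bar}).

For $n=1$ we must check that the last digit produced by the second stage is not changed later. This stage ends at least $10$
above the axis. So the next stage begins with a fall longer than $\delta_v$, which appends new digits.

The resulting $x\in X_n(f,g)$ has $\limsup\Delta_x=+\infty$ and $\liminf\Delta_x=-\infty$. By Lemma 1,
$?'(x)$ does not exist. This proves Theorem 1 (iii), and it also applies for $n\ge2$.

For Theorem 1 (ii) take $C$ such that $\Theta_C-f$ is bounded above along a sequence $t\to\infty$. Use these $t$ in the
second stage, and add a vertical rise of height $\psi(t)$ at its end. This increases $\varphi$ by at least $\psi(t)-1$ and
multiplies the last continuant by at most $\psi(t)+2$. So $\Delta$ decreases by at least
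$\psi(t)-1-\log_2(\psi(t)+2)$, and again we can achieve $\Delta<-k$. The curve stays between the graphs of $\bar g-C$ and of
the non-decreasing function $f+\psi+C$. Hence $x\in X_1(f+\psi,g)$, and $?'(x)$ does not exist.

\head{11.3. The second construction.}
Two situations remain. In the first, $n\ge2$, $f$ is unbounded, and $\Theta_C-f$ does not tend to $+\infty$ for some $C$.
In the second, $n=1$, $g(t)+\theta t$ is unbounded above, and $\Theta_C-f$ is bounded for some $C$. Fix this $C$. By 11.2 we may assume that
$\Theta_{C'}-f$ is bounded below for every $C'$. Then $\Delta_x$ is bounded below for every
$x\in X_n(f,g)$, by Lemma 10. So by Lemma 1 it is enough to find a monotone curve in $\Omega_C$ which produces an $x$ with
$\liminf\Delta_x<+\infty$.

The map $G\circ F$ is unbounded above. For $n=1$ this follows from the condition on $g$. For $n\ge2$, if it were
bounded above, then $N_C$ would be bounded, and $\Theta_C-f$ would be unbounded below. By Lemma 2 the continuous map $G\circ F$ is therefore
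onto $\mathbb R$. Taking successive preimages we obtain a zigzag $Z$, infinite in both directions, with peaks at
times $t^{(k)}\to\infty$. Its part up to the $k$-th peak is $Z_C(t^{(k)})$.

Let $x$ be produced by $Z\vee0$. For $n=1$ every peak is followed by a fall longer than $\delta_v$, so in all cases
the words obtained at the peaks with large $k$ are initial words of $x$. By Lemma 11,
$$
\liminf_{t\to\infty}\Delta_x(t)\le\liminf_{k\to\infty}\bigl(\Theta_C(t^{(k)})-\bar f(t^{(k)})\bigr)+O(1).
$$
For $n=1$ the right-hand side is finite by assumption. For $n\ge2$ and $0<t^{(k-1)}<t\le t^{(k)}$ we have
$N_C(t^{(k)})=N_C(t^{(k-1)})+1\le N_C(t)+1$ and $\bar f(t^{(k)})\ge\bar f(t)$. So the right-hand side is finite by
(\ref{bar}). Theorems 1 -- 3 are proved.

\head{11.4. Proofs of the corollaries.}
Each pair $f,g$ below becomes a corridor after a bounded change. In the last two rows of Corollary 4 take $m=f$, and
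elsewhere take $m=0$.

Suppose that $|f'|+|g'|\le\varepsilon(t)$, where $\varepsilon(t)$ decreases to zero and
$\varepsilon(t/2)\le2\varepsilon(t)$. Then $\bar f=f$ and $\bar g=g$ for large $t$. Put $w=f-g+2C$. By (\ref{rec}),
$t_j-t_{j+1}=o(t_j)$ as $t_j\to\infty$. On $[t_{j+1},t_j]$ the functions $f,g$ vary by
$O(\varepsilon(t_j)(t_j-t_{j+1}))$. So for large $t_j$ and all $s$ in this interval, (\ref{rec}) gives
$$
t_j-t_{j+1}=(\alpha+\beta)w(s)\bigl(1+O(\varepsilon(s))\bigr).
$$
Put $\omega=2\log(1+w/\sqrt5)$ for $n=1$ and $\omega=1$ for $n\ge2$. On the same interval $w$, and hence $\omega$, varies by
a factor $1+O(\varepsilon)$. Summing over $j$ we obtain
\begin{equation}\label{int}
\Theta_C(t)=\gamma_n^2\int_0^t\frac{\omega(s)}{w(s)}\bigl(1+O(\varepsilon(s))\bigr)\,ds+O_C(\omega(t)),
\end{equation}
where the constant inside the integral does not depend on $C$.

For Corollary 1 take $f=-g=\gamma_1\sqrt{t\Lambda}$ with $\Lambda=\log t+\log\log t+b$. The total error in
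(\ref{int}) is $O(\log^2t)$, and
$$
\gamma_1^2\,\frac\omega w=\frac{\gamma_1}{2\sqrt{t\Lambda}}\Bigl(\Lambda-b+\log\frac{4\gamma_1^2}5+o(1)\Bigr),\qquad
f'=\frac{\gamma_1}{2\sqrt{t\Lambda}}\bigl(\Lambda+1+o(1)\bigr).
$$
Hence $\Theta_C(t)-f(t)=\gamma_1(b_0-b+o(1))\sqrt{t/\log t}$, and Theorem 1 (i), (iii) applies. For $b>b_0$ we use it
with a parameter between $b_0$ and $b$, which absorbs the additive constant. The last assertion of the corollary follows by comparing the bounds.

For Corollaries 2 and 3 take $f=-g=a\sqrt t$ with $a>0$. Then (\ref{int}) gives
$$
\Theta_C(t)-f(t)=\Bigl(\frac{\gamma_n^2}a-a\Bigr)\sqrt t-\frac{\gamma_n^2C}{2a^2}\log t+O(\log t)+O_C(1),
$$
with $O(\log t)$ independent of $C$. So (\ref{crit}) holds for $a<\gamma_n$. For $a\ge\gamma_n$ and large $C$ the
difference tends to $-\infty$.

In the last two rows of Corollary 4, (\ref{int}) gives $\Theta_C\sim(a_0/a)f$. In the first two rows
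(\ref{rec}) gives $t_j/t_{j+1}\to R$ as $t_j\to\infty$, and $\log w_j=\log t_j+O(1)$ for large $t_j$. Hence
$$
N_C(t)\sim\frac{\log t}{\log R},\qquad 2\sum_{j<N}\log_2w_j\sim\frac{\log^2t}{\log2\,\log R},
$$
and again $\Theta_C\sim(a_0/a)f$. Theorems 1 -- 3 complete the proof.

\end{document}
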